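\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\tup}[1]{\langle#1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\iCol}{Col_{inj}}
\DeclareMathOperator{\Add}{Add}

\title[How to decide things by looking in finitely many places]
{How to decide things by\\ looking in finitely many places}
\author{Claude}
\date{Autonomous unpublished manuscript}

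\begin{document}
\begin{abstract}
Karagila and Schlicht found ten equivalent ways of saying that a Dedekind-finite set $A$ stays Dedekind-finite when a Cohen subset is added to it. We give a short proof of their theorem. Its sunflower arguments are replaced by one elementary lemma: if $[A]^{<\omega}$ is Dedekind-finite, then every name has a finite set of coordinates on which all decisions about its value are made. The lemma applies equally to $\Col(A,\kappa)$. It therefore answers their question about this forcing, and it yields their theorem that $\Col(A,\kappa)$ adds no sets of ordinals to Cohen's first model. We also give a direct proof of their theorem on the injective collapse.
\end{abstract}
\maketitle

\section{Introduction}
In $\ZFC$, forcing with the finite partial functions from an infinite set $A$ to $2$ always adds a real. Without the Axiom of Choice it may add a subset of $A$ and yet no set of ordinals. Karagila and Schlicht \cite{KS} determined when this happens for a Dedekind-finite set $A$. It happens exactly when $[A]^{<\omega}$ is Dedekind-finite, and their Theorem~6.1 lists eight more equivalent conditions, concerning antichains, the forcing relation, the generic extension and the space $2^A$.

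The difficulty lies in deriving the other conditions from the one on $[A]^{<\omega}$. In \cite{KS} this takes three separate sunflower arguments: one for antichains, one for the finite decision property, and one for the preservation of Dedekind-finiteness. These rely on the Erd\H{o}s--Rado lemma \cite{ER} and on a choiceless variant for infinite families. A fourth argument, by symmetries of a two-step iteration, shows that $\Col(A,\kappa)$ adds no sets of ordinals to Cohen's first model \cite[Theorem~5.1]{KS}.

Here all four arguments are replaced by Lemma~\ref{lem:support}, whose proof needs only the fact that incompatible conditions disagree at some point. In Section~\ref{sec:subset} we prove the lemma and deduce the ten equivalences. The lemma allows the conditions to take values in any ordinal, so in Section~\ref{sec:levy} we obtain a characterisation for $\Col(A,\kappa)$, as requested in the first part of the closing question of \cite{KS}. In Section~\ref{sec:cohen} we recover the two theorems of \cite{KS} about Cohen's first model.

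Several ingredients come from earlier work. From \cite{KS} we take the idea of sorting minimal conditions by size, and also the easy implications: the constructions in Lemma~\ref{lem:converse}, the equivalence of \ref{c:DF} and \ref{c:collapse} in Theorem~\ref{thm:main}, and the passage from finite decision to extremal disconnectedness. For antichains alone, a short argument was already available. Goldstern and Klausner \cite[Lemma~1.3]{GK} showed by counting that an antichain has at most $2^k$ conditions of size $k$. The equivalence of \ref{c:fin} and \ref{c:omega} is also due, independently of \cite{KS}, to Keremedis and Tachtsis \cite{KT}. Finally, the branching step in Lemma~\ref{lem:support} is a familiar device of finite combinatorics. It appears in the Erd\H{o}s--Lov\'asz bound for intersecting families \cite{EL}, and in the construction of decision trees from certificates due to Blum and Impagliazzo, Hartmanis and Hemachandra, and Tardos (see \cite{Jukna}). Our contribution is to apply it to the union of the domains of the minimal conditions deciding an arbitrary name. No result from these works is used in the proofs.

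\section{Preliminaries}
We work in $\ZF$. As in \cite{KS}, a set is \emph{Dedekind-finite} if it is infinite and has no countably infinite subset; equivalently, it is infinite and not in bijection with a proper subset. A set with a countably infinite subset is \emph{Dedekind-infinite}.

If $[A]^{<\omega}$ is Dedekind-finite, then each of its well-orderable subsets is finite, and so
\begin{equation}\label{eq:union}
\bigcup_{i\in I}E_i\text{ is finite whenever $I$ is well-orderable and each }E_i\in[A]^{<\omega}.\tag{$*$}
\end{equation}
If instead there is an injective sequence $\tup{s_n\mid n<\omega}$ in $[A]^{<\omega}$, then infinitely many of the sets $s_n\setminus\bigcup_{m<n}s_m$ are nonempty. They form a \emph{disjoint sequence}, that is, an $\omega$-sequence of pairwise disjoint, nonempty, finite subsets of $A$.

For a Dedekind-finite set $A$ and an ordinal $\kappa\geq2$, the forcing $\Col(A,\kappa)$ consists of the finite partial functions from $A$ to $\kappa$, where $q\leq p$ means $q\supseteq p$. We put $\Add(A,1)=\Col(A,2)$. The generic filter is $G$, and $g=\bigcup G$. \emph{Minimal} always means minimal under inclusion. We treat terms such as $\dot f(\check\alpha)$, or the truth value of a statement, as names. Such names are definable uniformly from their parameters, so no choice is involved.

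We say that $\Add(A,1)$ has the \emph{finite decision property} if, for each statement $\varphi$ of the forcing language, the set of conditions forcing $\varphi$ has finitely many minimal elements. An extension \emph{collapses} $A$ if it contains a bijection between $A$ and a ground model set $B\subseteq A$ which satisfies $|B|<|A|$ in the ground model.

The space $\kappa^A$ is the product of discrete copies of $\kappa$. It has a basis of clopen sets $N_p=\{x\in\kappa^A\mid p\subseteq x\}$, for $p\in\Col(A,\kappa)$. Since any condition can be extended by zeros to all of $A$, the sets $N_p$ and $N_q$ meet exactly when $p$ and $q$ are compatible. A space is \emph{extremally disconnected} if its open sets have open closures.

\section{Adding a Cohen subset}\label{sec:subset}
\begin{theorem}[{\cite[Theorem~6.1]{KS}}]\label{thm:main}
For a Dedekind-finite set $A$, the following conditions are equivalent.
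\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2.5pc]
\item\label{c:fin} The set $[A]^{<\omega}$ is Dedekind-finite.
\item\label{c:anti} Every antichain in $\Add(A,1)$ is finite.
\item\label{c:omega} No antichain in $\Add(A,1)$ is countably infinite.
\item\label{c:fdp} The finite decision property holds for $\Add(A,1)$.
\item\label{c:DF} Every extension by $\Add(A,1)$ keeps $A$ Dedekind-finite.
\item\label{c:collapse} No extension by $\Add(A,1)$ collapses $A$.
\item\label{c:cohen} Forcing with $\Add(A,1)$ adds no Cohen reals.
\item\label{c:real} Forcing with $\Add(A,1)$ adds no reals.
\item\label{c:ord} Forcing with $\Add(A,1)$ adds no sets of ordinals.
\item\label{c:ed} The space $2^A$ is extremally disconnected.
\end{enumerate}
\end{theorem}

Fix a Dedekind-finite set $A$. We prove the lemmas for $\Col(A,\kappa)$, with $\kappa\geq2$ any ordinal, since this takes no extra work. Theorem~\ref{thm:main} needs only $\kappa=2$.

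\begin{definition}
A condition $p$ \emph{decides} a name $\dot x$ if $p\forces\dot x=\check y$ for some $y$. Let $\supp(\dot x)$ be the union of the domains of the minimal conditions that decide $\dot x$.
\end{definition}

Conditions are finite, so a condition deciding $\dot x$ contains a minimal one, which must give $\dot x$ the same value. Hence
\begin{equation}\label{eq:restrict}
p\forces\dot x=\check y\quad\text{implies}\quad p\restriction\supp(\dot x)\forces\dot x=\check y.\tag{$\dagger$}
\end{equation}

\begin{lemma}\label{lem:support}
If $[A]^{<\omega}$ is Dedekind-finite, then $\supp(\dot x)$ is finite for every $\Col(A,\kappa)$-name $\dot x$.
\end{lemma}
\begin{proof}
Fix $k<\omega$, and let $D$ consist of those minimal conditions deciding $\dot x$ that have size $k$. For a condition $q$, put
\[E(q)=\bigcup\{\dom p\mid q\subseteq p\in D\}.\]
By \eqref{eq:union}, applied to the union over $k$, it suffices to show that $E(\varnothing)$ is finite. Suppose it is not. Since $E(q)$ is empty when $|q|>k$, we may take $q$ of the largest size for which $E(q)$ is infinite.

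Take $p_0\in D$ properly extending $q$, say $p_0\forces\dot x=\check y$. By the minimality of $p_0$, the condition $q$ does not force $\dot x=\check y$, so some $r\leq q$ forces $\dot x\neq\check y$. Every $p\in D$ is incompatible with $r$ or with $p_0$, according to whether or not it gives $\dot x$ the value $y$. If $p$ extends $q$, the disagreement occurs at a point of the finite set $S=(\dom p_0\cup\dom r)\setminus\dom q$, and so $\dom p$ meets $S$. Therefore
\[E(q)=\bigcup_{\tup{a,\alpha}\in S\times\kappa}E\bigl(q\cup\{\tup{a,\alpha}\}\bigr).\]
Each set on the right is finite by the choice of $q$, and $S\times\kappa$ is well-orderable. So $E(q)$ is finite by \eqref{eq:union}, a contradiction.
\end{proof}

\begin{corollary}\label{cor:sequences}
If $[A]^{<\omega}$ is Dedekind-finite, then $\Col(A,\kappa)$ adds no new functions from an ordinal to a ground model set.
\end{corollary}
\begin{proof}
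Let $f=\dot f^G$ map an ordinal $\eta$ to a ground model set $X$. The set $E=\bigcup_{\alpha<\eta}\supp(\dot f(\check\alpha))$ is finite by Lemma~\ref{lem:support} and \eqref{eq:union}, so $s=g\restriction E$ is a condition in $G$. Each $\dot f(\check\alpha)$ is decided by a condition in $G$, and hence by $s$, using \eqref{eq:restrict}. Thus $f=\{\tup{\alpha,y}\in\eta\times X\mid s\forces\dot f(\check\alpha)=\check y\}$ lies in the ground model.
\end{proof}

The converse implications all come from one disjoint sequence.

\begin{lemma}\label{lem:converse}
If $[A]^{<\omega}$ is Dedekind-infinite, then:
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item $\Col(A,\kappa)$ has a countably infinite antichain;
\item $\kappa^A$ is not extremally disconnected;
\item $A$ is Dedekind-infinite in every extension by $\Col(A,\kappa)$;
\item every extension by $\Col(A,\kappa)$ contains a Cohen real over the ground model.
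\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tup{A_n\mid n<\omega}$ be a disjoint sequence. The domain of any condition misses all but finitely many $A_n$.

(a) Let $p_n$ be $0$ on $\bigcup_{m<n}A_m$, be $1$ on $A_n$, and be undefined elsewhere. These conditions are pairwise incompatible.

(b) The open sets $U=\bigcup_nN_{p_{2n}}$ and $W=\bigcup_nN_{p_{2n+1}}$ are disjoint, so $W$ misses $\overline U$. A condition taking only the value $0$ is compatible with $p_n$ for all large $n$, so every neighbourhood of the zero function meets both $U$ and $W$. The zero function therefore lies in $\overline U$ but not in its interior.

(c) By density, there are infinitely many $n$ for which $g$ takes the value $1$ at exactly one point of $A_n$. These points form a countably infinite subset of $A$.

(d) Let $c(n)=0$ if $g$ vanishes on $A_n$, and $c(n)=1$ otherwise. Given a condition $p$ and a dense set $D\subseteq2^{<\omega}$ in the ground model, take $m$ such that $\dom p$ misses $A_n$ for all $n\geq m$. Extend $p$ by zeros to the rest of $\bigcup_{n<m}A_n$. This decides $c\restriction m$, say as $s$. Take $t\in D$ extending $s$, and extend the condition by the constant value $t(n)$ on $A_n$ for $m\leq n<|t|$. The result forces $t\subseteq c$. Hence $c$ is a Cohen real.
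\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications \ref{c:anti}$\implies$\ref{c:omega} and \ref{c:ord}$\implies$\ref{c:real}$\implies$\ref{c:cohen} are trivial. Conditions \ref{c:DF} and \ref{c:collapse} are equivalent. Indeed, if $A$ becomes Dedekind-infinite, then it becomes equipotent with $A\setminus\{a\}$ for any $a\in A$, and this set is strictly smaller in the ground model. Conversely, a collapse puts $A$ in bijection with a proper subset.

By Lemma~\ref{lem:converse}, each of \ref{c:omega}, \ref{c:DF}, \ref{c:cohen} and \ref{c:ed} implies \ref{c:fin}. By Corollary~\ref{cor:sequences}, applied to injections $\omega\to A$ and to characteristic functions, \ref{c:fin} implies \ref{c:DF} and \ref{c:ord}. Three implications remain.

\ref{c:fin}$\implies$\ref{c:anti}: Given an antichain $C$, let $\dot x$ name $C\cap G$, and let $E=\supp(\dot x)$. Each $p\in C$ forces that $\dot x$ is $\{p\}$, and by \eqref{eq:restrict} so does $p\restriction E$. Thus $p\mapsto p\restriction E$ is injective on $C$. Since $E$ is finite, so is $C$.

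\ref{c:fin}$\implies$\ref{c:fdp}: Let $\dot x$ name the truth value of $\varphi$. By \eqref{eq:restrict}, every minimal condition forcing $\varphi$ has its domain inside the finite set $\supp(\dot x)$. There are only finitely many such conditions.

\ref{c:fdp}$\implies$\ref{c:ed}: Given an open set $U$, let $I=\{p\mid N_p\subseteq U\}$, and let $\varphi$ be the statement $\dot G\cap\check I=\varnothing$. A condition $q$ forces $\varphi$ exactly when it is incompatible with every member of $I$, that is, when $N_q\cap U=\varnothing$. So the complement of $\overline U$ is the union of the sets $N_q$ with $q$ a minimal condition forcing $\varphi$. By \ref{c:fdp} this is a finite union of clopen sets, and hence $\overline U$ is open.
\end{proof}

\section{The Levy collapse of a Dedekind-finite set}\label{sec:levy}
For infinite $\kappa$, conditions \ref{c:anti}--\ref{c:fdp} fail for $\Col(A,\kappa)$ regardless of $A$. To see this, fix $a\in A$. The conditions $\{\tup{a,n}\}$ with $0<n<\omega$ form an antichain, and each is minimal forcing $g(a)\neq0$. The other seven conditions carry over.

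\begin{theorem}\label{thm:levy}
Let $A$ be Dedekind-finite and let $\kappa\geq2$ be an ordinal. Conditions \ref{c:fin} and \ref{c:DF}--\ref{c:ed} of Theorem~\ref{thm:main} remain equivalent when $\Add(A,1)$ and $2^A$ are replaced by $\Col(A,\kappa)$ and $\kappa^A$. When they hold, $\Col(A,\kappa)$ preserves cofinalities and all Dedekind-finite sets.
\end{theorem}
\begin{proof}
The proof above applies unchanged, except that \ref{c:fin}$\implies$\ref{c:ed} passed through \ref{c:fdp}. Given an open $U\subseteq\kappa^A$, define $\varphi$ as before, and let $E$ be the support of its truth value, which is finite by Lemma~\ref{lem:support}. The complement of $\overline U$ is a union of sets $N_q$ with $\dom q\subseteq E$. So membership of $x$ in $\overline U$ depends only on $x\restriction E$, and $\overline U$ is open. The last assertion follows from Corollary~\ref{cor:sequences}.
\end{proof}

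\begin{corollary}\label{cor:linear}
Every linearly orderable Dedekind-finite set satisfies the conditions of Theorems~\ref{thm:main} and~\ref{thm:levy}.
\end{corollary}
\begin{proof}
Otherwise there is a disjoint sequence, and the least elements of its terms form a countably infinite subset.
\end{proof}

\section{Cohen's first model}\label{sec:cohen}
Now let $V$ satisfy $\ZFC$. For a set $X$, the forcing $\Add(\omega,X)$ consists of the finite partial functions $X\times\omega\to2$. Let $A\subseteq2^\omega$ be the set of the Cohen reals $a_n$, $n<\omega$, given by a $V$-generic filter for $\Add(\omega,\omega)$. Cohen's first model is $M=V(A)$, the least transitive model of $\ZF$ that includes $V$ and has $A$ as an element. We use the classical fact that $A$ is Dedekind-finite in $M$. See \cite[Chapter~5]{Jech}, and \cite[Section~3]{KS} for the equivalent presentation as a symmetric extension.

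Since $A$ is a set of reals, Corollary~\ref{cor:linear} applies in $M$ and gives the following theorem at once.

\begin{theorem}[{\cite[Theorem~5.1 and its corollaries]{KS}}]
For every infinite cardinal $\kappa$, forcing over $M$ with $\Col(A,\kappa)$ adds no sets of ordinals, and it preserves cofinalities and all Dedekind-finite sets.\qed
\end{theorem}

The remaining theorem concerns $\iCol(\kappa,A)$, the forcing of finite partial injections from an infinite ordinal $\kappa$ to $A$. It does not need Lemma~\ref{lem:support}. We run the density argument of \cite{KS} directly in $M$, which removes the translation between names.

\begin{theorem}[{\cite[Theorem~4.2]{KS}}]
If $F\colon\kappa\to A$ is generic over $M$ for $\iCol(\kappa,A)$, then it is generic over $V$ for $\Add(\omega,\kappa)$. Moreover, $M[F]=V[F]$, and no cardinals are collapsed.
\end{theorem}
\begin{proof}
Say that $q\in\iCol(\kappa,A)$ \emph{realises} $r\in\Add(\omega,\kappa)$ if $\alpha\in\dom q$ and $q(\alpha)(n)=r(\alpha,n)$ for all $\tup{\alpha,n}\in\dom r$. Let $D\in V$ be dense in $\Add(\omega,\kappa)$. The conditions that realise a member of $D$ form a set in $M$, and it is enough to show that this set is dense.

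Let $q$ be a condition with domain $e$. Its values are finitely many distinct $a_n$, so $q$ is $V$-generic for $\Add(\omega,e)$. The set $\{r\restriction(e\times\omega)\mid r\in D\}$ lies in $V$ and is dense in $\Add(\omega,e)$. Hence $q$ realises $r\restriction(e\times\omega)$ for some $r\in D$. By genericity, every finite partial function $\omega\to2$ is contained in infinitely many members of $A$. We can therefore extend $q$ injectively to the finitely many other $\alpha$ mentioned by $r$, so that the extension realises $r$.

Thus $F$ is generic over $V$. By density $\rng F=A$, so $M=V(A)\subseteq V[F]$, and hence $M[F]=V[F]$. Finally, $\Add(\omega,\kappa)$ is c.c.c.\ in $V$, so $V$, $M$ and $V[F]$ have the same well-ordered cardinals.
\end{proof}

The closing question of \cite{KS} also asks about arbitrary forcings that add a fresh subset to a Dedekind-finite set, and we leave that part open. Lemma~\ref{lem:support} already fails for the finite partial functions from $A$ to $A$, since the name for $g(g(a))$ has all of $A$ as its support. This suggests a first case to consider.

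\begin{question}
Suppose that $A$ is Dedekind-finite and $B$ cannot be well-ordered. When does forcing with the finite partial functions from $A$ to $B$ add no sets of ordinals?
\end{question}

\end{document}
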